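# Truncations, local cohomology and sharp regularity bounds for FI$^m$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ramos used the multigraded regularity of an FI$^m$-module to build a complex of induced modules that resolves it up to torsion. We obtain an exact resolution of a truncation, in smaller degrees and under a weaker vanishing hypothesis, and we prove the converse. We also bound the regularity. For $m\ge2$, a module generated in degree $\le d$ and related in degree $\le s$, with $d<s$, has regularity at most $m(d+s)-2$, and at most $ms-2$ in characteristic zero. The first bound is attained whenever $s$ is a prime power, and the second is always attained. The best previous bound was exponential in $d$ already for $m=2$.

## 1. Introduction

### Notation

Let $k$ be a commutative ring. An object of FI$^m$ is a tuple $S=(S_1,\dots,S_m)$ of finite sets. It has *degree* $(|S_1|,\dots,|S_m|)$ and *total degree* $|S|=\sum|S_j|$. Vectors are ordered coordinatewise, and $n>r$ means $n\ge r$ and $n\ne r$. We write $|n|=\sum n_j$ and $\mathbf 1=(1,\dots,1)$. The coordinatewise positive part of $n$ is $n^+$, and $n_I=(n_j)_{j\in I}$.

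A module is *free* if it is a direct sum of representable modules $M(n)$. For a $k\mathfrak S_w$-module $W$, the module *induced from degree $w$* is
$$M(W)(S)=\bigoplus_{T\subseteq S,\ \deg T=w}W(T).$$
A module is *semi-induced* if it has a finite filtration with induced quotients. The shifts are $\Sigma^n=\Sigma_1^{n_1}\cdots\Sigma_m^{n_m}$, where $\Sigma_j$ adjoins a point to $S_j$. The truncation $V_{\ge r}\subseteq V$ consists of all components of degree $\ge r$.

Let $H_0(V)$ be the quotient of $V$ by the images of all non-invertible morphisms, and let $H_i$ be its left derived functors. Let $t_i(V)$ be the top total degree of $H_i(V)$, and put
$$\operatorname{reg}V=\sup_{i\ge0}\,(t_i(V)-i).$$
We call $V_{\ge r}$ *linear* if each $H_i(V_{\ge r})$ is concentrated in total degree $|r|+i$.

An element is *torsion* if some morphism kills it. The local cohomology functors $H^p_B$ are the right derived functors of the torsion submodule. We say that $V$ has *stable degree $\le r$* if some shift of $V$ is generated in degrees $\le r$. All further shifts then have this property too.

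### Previous results

Let $V$ be finitely generated over a Noetherian ring. Li and Ramos [LR] define $\operatorname{CMreg}(V)$ as the set of $r\in\mathbb Z^m$ such that

* $H^p_B(V)_n=0$ whenever $n\ge r-a+e_j$ for some $j$ and some $a\in\mathbb N^m$ with $|a|=p$;
* $H_0(V)_n=0$ for $n>r$.

Their main theorem asserts that for $r\in\operatorname{CMreg}(V)$ and $c\ge\mathbf 1$ there is a complex
$$\cdots\to F_1\to F_0\to V\to0\tag{1.1}$$
with torsion homology, in which $F_i$ is induced from degree $r+ic$.

As stated in the arXiv version, this needs one more hypothesis. For $V=M(1,0)$ we have $r=(0,1)\in\operatorname{CMreg}(V)$. But $V_r=0$, so every map $F_0\to V$ is zero. In general, a map $F_0\to V$ with torsion cokernel becomes surjective after a large shift. So (1.1) can exist only if $V$ has stable degree $\le r$.

For $m=1$, Nagpal, Sam and Snowden [NSS] showed that regularity in turn bounds local cohomology. Church and Ellenberg [CE] proved $\operatorname{reg}V\le d+s-1$ when $t_0(V)\le d<s$ and $t_1(V)\le s$, a bound attained over $\mathbb Q$.

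For $m\ge2$, Gan and Li [GL] proved that $\operatorname{reg}V$ is finite. The best bound I know is that of Gan and Ta [GT], namely $\operatorname{reg}V\le\rho_m(d,s)$ for a recursively defined function $\rho_m$. It satisfies $\rho_2(d,s)\ge2\rho_2(d-1,s)+4$, and $\rho_3$ grows like a tower of exponentials in $d$. Gan and Ta also remark that they know no relation between $\operatorname{reg}$ and $\operatorname{CMreg}$ [GT, Remark 1.3].

### New results

Let $\operatorname{Reg}(V)$ be the set of $r\in\mathbb N^m$ such that

* **(R1)** $H^0_B(V)_n=0$ for $n>r$;
* **(R2)** $H^p_B(V)_n=0$ whenever $p>|(r-n)^+|$;
* **(R3)** $V$ has stable degree $\le r$.

Conditions (R1) and (R2) are those of Maclagan and Smith [MS]. They follow from the Li–Ramos vanishing condition and are strictly weaker. For example, if $V=M(0,0)_{\ge(0,1)}$, then $(0,1)$ lies in $\operatorname{Reg}(V)$ but not in $\operatorname{CMreg}(V)$.

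Put $Q_0(r)=\{r\}$, and for $i\ge1$ put
$$Q_i(r)=\{r+a:\ a\in\mathbb N^m,\ |(a-\mathbf 1)^+|\le i-1\}.$$

**Theorem A.** *Let $V$ be a finitely generated FI$^m$-module over a Noetherian ring, and let $r\in\mathbb N^m$. The following are equivalent.*

1. *$r\in\operatorname{Reg}(V)$.*
2. *$V$ has no torsion in degrees $>r$, and $V_{\ge r}$ has a free resolution whose $i$-th term is generated in degrees belonging to $Q_i(r)$.*

*If these hold, then $V_{\ge u}$ is linear for every $u\ge r+\mathbf 1$.*

The degrees in $Q_i(r)$ are $\le r+i\mathbf 1$ and have total degree at most $|r|+m+i-1$. In (1.1) the total degree is at least $|r|+mi$. We also recover the Li–Ramos complex in every case where it can exist.

**Corollary A′.** *Let $r_0\in\operatorname{Reg}(V)$, and let $r_1,r_2,\dots$ be vectors with $r_{i+1}\ge r_i+\mathbf 1$. There is a complex (1.1) with $F_i$ induced from degree $r_i$. Its homology at $V$ vanishes in degrees $\ge r_0$, and its homology at $F_i$ vanishes in degrees $\ge r_{i+1}$.*

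The next theorem needs neither finite generation nor a Noetherian ring.

**Theorem B.** *Let $m\ge2$ and $0\le d<s$. Let $V$ be an FI$^m$-module with $t_0(V)\le d$ and $t_1(V)\le s$.*

1. *We have $\operatorname{reg}V\le m(d+s)-2$. This is attained over any field of characteristic $\ell>0$ such that some power of $\ell$ larger than $d$ divides $s$. In particular, if $s$ is a prime power, the bound is attained for all $m$ and $d$.*
2. *If $\mathbb Q\subseteq k$, then $\operatorname{reg}V\le ms-2$. This is attained for all $m,d,s$.*

One can always arrange $d<s$ by increasing $s$. For $(m,d,s)=(2,1,2)$, the Gan–Ta bound is $18$. The true maximum is $4$ in characteristic $2$, and $2$ in characteristic $0$. I do not determine the exact maximum in positive characteristic when the divisibility condition fails.

**Theorem C.** *Let $m\ge 2$, and let $V\neq0$ be finitely generated over a Noetherian ring.*

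1. *The vector $(\operatorname{reg}V+1)\mathbf 1$ lies in $\operatorname{CMreg}(V)\cap\operatorname{Reg}(V)$.*
2. *With $d,s$ as in Theorem B, the vector $(d+s)\mathbf 1$ lies in $\operatorname{CMreg}(V)\cap\operatorname{Reg}(V)$, and $V_{\ge(d+s)\mathbf 1}$ is linear.*
3. *For all $0\le d<s$ there is such a module over $\mathbb Q$ for which every vector in either set is $\ge(d+s)\mathbf 1$.*

Theorem A is the analogue of a theorem of Bruce, Cranton Heller and Sayrafi [BCS] for products of projective spaces, and the regions $Q_i$ come from their work. Here the implication (2)⇒(1) needs a different argument, because resolutions are infinite and free modules have no local cohomology.

## 2. Preliminaries

### Slices

For $\emptyset\neq I\subseteq[m]$, an *$I$-slice* of $V$ is the FI$^I$-module obtained by fixing the sets $S_j$ with $j\notin I$. We say $j$-slice when $I=\{j\}$. The $I$-slices of $M(n)$ are sums of copies of $M(n_I)$. Slices of induced modules are induced.

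### The Koszul complex

We use the usual Koszul complex [CE, LR], graded cohomologically:
$$C^p(V;S)=\bigoplus_{T\subseteq S,\ |T|=p}V(T)\otimes\det T,\qquad \partial(v\otimes\omega)=\sum_{x\in S\setminus T}\iota_xv\otimes(x\wedge\omega).$$
Here $\det T$ is the top exterior power of $\mathbb Z^{T_1\sqcup\dots\sqcup T_m}$, and $\iota_x$ is the inclusion $T\to T\cup x$.

For a bounded complex $X$, let $C(X;S)$ be the total complex and let $h^p(X;S)$ be its cohomology. The construction is exact in $X$. It is contravariant in $S$, by projection onto summands. Filtering by $|T|$ shows that it preserves quasi-isomorphisms and that
$$h^p(X;S)\ne0\ \Longrightarrow\ H^{p-|T|}(X)(T)\ne0\ \text{ for some }T\subseteq S.\tag{2.1}$$

Also, $C(V;S)$ is the total complex of an $m$-fold complex. Its rows in direction $j$ are sums of complexes $C(W;S_j)$, for $j$-slices $W$ of $V$. So $C(V;S)$ is exact if these rows are exact for one $j$.

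The top cohomology of $C(V;S)$ is $H_0(V)(S)$. For $V=M(W)$, the complex splits as a sum over $U\subseteq S$ of $W(U)$ tensored with the augmented cochain complex of the simplex on $S\setminus U$. This summand is exact unless $U=S$. It follows that
$$H_i(V)(S)\cong h^{|S|-i}(V;S),\qquad \operatorname{reg}V=\sup\{p: h^p(V;S)\neq0\text{ for some }S\}.\tag{2.2}$$

In particular, homology does not depend on the ground ring, and semi-induced modules have no higher homology. A module vanishing in total degrees $>n$ has regularity $\le n$. For an exact sequence $0\to V'\to V\to V''\to0$ we have
$$\begin{aligned}\operatorname{reg}V&\le\max(\operatorname{reg}V',\operatorname{reg}V''),\\ \operatorname{reg}V'&\le\max(\operatorname{reg}V,\operatorname{reg}V''+1),\\ \operatorname{reg}V''&\le\max(\operatorname{reg}V,\operatorname{reg}V'-1).\end{aligned}\tag{2.3}$$

**Lemma 2.1.** *Let $W$ be a semi-induced FI-module generated in degrees $\le d$. Let $E$ be a finite set with $|E|>d$, and let $L\ge1$. Then the Koszul complex $\bigoplus_{A\subseteq E}W(A\times[L])\otimes\det A$ is exact. In particular $C(W;E)$ is exact.*

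*Proof.* Since induced modules are acyclic, the induced quotients of a filtration of $W$ are generated in degrees $\le d$. So assume $W$ is induced from degree $w\le d$. The complex then splits according to the $w$-subsets $U\subseteq E\times[L]$. Each summand is a fixed module tensored with the augmented cochain complex of the simplex on $E\setminus\operatorname{pr}(U)$, and this set is nonempty. ∎

**Lemma 2.2.** *Let $Z_0\subseteq Z_1\subseteq\cdots\subseteq\mathbb N^m$. Then $V$ has a free resolution with $i$-th term generated in degrees in $Z_i$ if and only if each $H_i(V)$ is supported in $Z_i$.*

*Proof.* Necessity is clear. Conversely, choose a free module $P$ generated in $Z_0$ and a surjection $P\to V$ with kernel $K$. Then $H_0(K)$ is supported in $Z_0\cup Z_1=Z_1$, and $H_i(K)=H_{i+1}(V)$ for $i\ge1$. Repeat with $K$. ∎

We say $V$ has *type $(d,s)$* if $0\le d<s$, $t_0(V)\le d$ and $t_1(V)\le s$. Equivalently, $V$ has a free presentation with generators in total degrees $\le d$ and relations in total degrees $\le s$. All slices of $V$ then have type $(d,s)$. Restricting a resolution from Lemma 2.2 to a slice also gives:
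$$\text{if }|n_I|\le\rho+i\text{ whenever }H_i(V)_n\ne0,\text{ then all $I$-slices have regularity }\le\rho.\tag{2.4}$$

### Quoted results

For $N>2d\ge0$, let $\mathcal A(d,N)$ be the class of FI-modules $W$, presented in finite degrees, such that $\Sigma^NW$ is semi-induced and generated in degrees $\le d$. By [CMNR, Proposition 2.9 and Corollary 2.13], this means that $W$ has stable degree $\delta(W)\le d$ and local degree $h^{\max}(W)\le N-1$.

* **(A1)** An FI-module of type $(d,s)$ has regularity $\le d+s-1$ [CE, Theorem A]. It lies in $\mathcal A(d,d+s)$ [CMNR, Proposition 3.1].
* **(A2)** $\mathcal A(d,N)$ is closed under finite sums, kernels and cokernels. Indeed, the kernel and cokernel of $W\to W'$ are presented in finite degrees. They have stable degree $\le\max(\delta(W),\delta(W'))$ and local degree $\le\max(2\delta(W)-2,h^{\max}(W),h^{\max}(W'))$ [CMNR, Proposition 3.3].
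* **(A3)** Every $W\in\mathcal A(d,N)$ satisfies $t_i(W)\le N+i$ for all $i\geq 0$. This is [B, Theorems C and D] with $c=N-1$ and $g=d\le\lceil c/2\rceil$.

For finitely generated FI$^m$-modules over a Noetherian ring we use the following.

* **(F1)** Submodules and shifts are finitely generated. The shift $\Sigma^nV$ is semi-induced once all coordinates of $n$ are large [LY].
* **(F2)** $H^p_B$ vanishes on semi-induced modules for all $p$, and on torsion modules for $p>0$ [LR, §3.2].

## 3. Syzygies bound local cohomology

We begin with a non-cancellation lemma. A one-variable version underlies [NSS], where it is proved differently.

**Lemma 3.1.** *Let $X$ be a bounded complex of FI$^m$-modules whose cohomology is nonzero and supported in finitely many degrees. Put*
$$\sigma=\max\{p+|n|:H^p(X)_n\ne0\}.$$
*Then $h^\sigma(X;S)\ne0$ whenever all components of $S$ are large.*

*Proof.* Call $p$ *persistent* for a complex $X$ if there is an $S$ such that $h^p(X;S')\to h^p(X;S)$ is nonzero for every $S'\supseteq S$.

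*Claim: if $p$ is persistent for $\Sigma_jX$, then $p+1$ is persistent for $X$.*

Let $S*$ denote $S$ with a point $*$ adjoined to $S_j$. The kernel of $C(X;S*)\to C(X;S)$ is $C(\Sigma_jX;S)[-1]$. So there is an exact sequence, natural in $S$,
$$h^p(X;S*)\to h^p(X;S)\to h^p(\Sigma_jX;S)\to h^{p+1}(X;S*).$$

Suppose $p+1$ is not persistent for $X$, and fix $S$. Obtain $S'$ from $S$ by adding one element to $S_j$. Choose $S''\supseteq S'$ such that $h^{p+1}(X;S''*)\to h^{p+1}(X;S'*)$ is zero.

Let $z\in h^p(\Sigma_jX;S'')$. By exactness, its restriction to $S'$ is the image of some $y\in h^p(X;S')$. There is an isomorphism $S'\cong S*$ fixing $S$, so the restriction of $y$ to $S$ comes from $h^p(X;S*)$. Hence $z$ restricts to zero on $S$. Thus $p$ is not persistent for $\Sigma_jX$, which proves the claim.

Now choose $(p,n)$ attaining $\sigma$ and put $X'=\Sigma^nX$. The kernel of $C(X';S)\to C(X';\emptyset)=X_n$ is filtered by the complexes $X'(T)[-|T|]$ with $T\neq\emptyset$. By maximality of $\sigma$, these have no cohomology above degree $p$. So $h^p(X';S)\to H^p(X)_n\ne0$ is surjective for every $S$. Thus $p$ is persistent for $X'$. By the claim, $p+|n|=\sigma$ is persistent for $X$. ∎

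For the rest of §3 and in §4, $k$ is Noetherian and $V$ is finitely generated, say of type $(d,s)$. We construct an explicit Mayer–Vietoris model of local cohomology. See [CH] for related comparisons over polynomial rings.

Choose $L\ge d+s$ such that $\Sigma^nV$ is semi-induced for $n\ge L\mathbf 1$. By (A1), any shift by at least $L$ of a $j$-slice of $V$ is semi-induced and generated in degrees $\le d$.

For a tuple $A=(A_1,\dots,A_m)$ of subsets of $[d+1]$, put $\operatorname{supp}A=\{j:A_j\ne\emptyset\}$ and
$$V^A(S)=V\big(S_1\sqcup(A_1\times[L]),\dots,S_m\sqcup(A_m\times[L])\big).$$
Let $D=\bigoplus_AV^A\otimes\det A$, graded by $|A|$, with the Koszul differential. Let $D_I$ be the quotient complex formed by the terms with $\operatorname{supp}A\subseteq I$, so that $D_\emptyset=V$. Let $D^\circ$ be the subcomplex formed by the terms with $\operatorname{supp}A=[m]$.

The projections, with simplicial signs, give a sequence of complexes
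$$0\to D^\circ\to D_{[m]}\to\bigoplus_{|I|=m-1}D_I\to\cdots\to\bigoplus_{|I|=1}D_I\to V\to0.$$
It is exact. Indeed, the term $V^A$ occurs in $D_I$ precisely for $I\supseteq\operatorname{supp}A$, and these occurrences form an exact complex unless $\operatorname{supp}A=[m]$.

Let $Y$ be the total complex of the $D_I$ with $I\ne\emptyset$, with $D_I$ in column $1-|I|$. Put $F=D^\circ[m]$. We obtain an exact triangle
$$Y\to V\to F\to Y[1].\tag{3.1}$$
Here $F$ is a bounded complex of semi-induced modules in cohomological degrees $\ge0$.

**Lemma 3.2.** *Let $\emptyset\ne I\subseteq[m]$.*

1. *$H^*(D_I)_n=0$ if $n_j\ge L$ for some $j\in I$.*
2. *If $X\to W$ is an $I$-slice of the projection $D_I\to V$, then $h^*(X;S)\cong h^*(W;S)$ whenever $|S_j|>d$ for all $j\in I$.*
3. *$H^p(Y)\cong H^p_B(V)$ for all $p$, and $H^q(F)\cong H^{q+1}_B(V)$ for $q\ge1$.*

*Proof.* (1) Fix all components of $A$ except $A_j$. The resulting row of $(D_I)_n$ is the complex of Lemma 2.1 for the $n_j$-th shift of a $j$-slice of $V$. It is therefore exact.

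(2) The kernel of $D_I\to V$ has terms $V^A$ with $A_j\ne\emptyset$ for some $j\in I$. The $j$-slices of such a term are semi-induced and generated in degrees $\le d$. By Lemma 2.1, its Koszul complex is exact in direction $j$.

(3) By (1) and (F1), $Y$ has finitely generated torsion cohomology. So (F2) gives $RH^0_B(Y)\simeq Y$ and $RH^0_B(F)\simeq0$. Now use (3.1). ∎

**Proposition 3.3.** *If $H^p_B(V)_n\ne0$, then there are a nonempty $I\subseteq[m]$ and an $I$-slice $W$ of $V$ with*
$$p+|I|-1+|n_I|\le\operatorname{reg}W.$$

*Proof.* By Lemma 3.2(3) and the column filtration of $Y$, we have $H^{p+|I|-1}(D_I)_n\ne0$ for some $I\ne\emptyset$. Let $X\to W$ be the $I$-slice of $D_I\to V$ through $n$. By Lemma 3.2(1), we may apply Lemma 3.1 to $X$. It gives $\sigma\ge p+|I|-1+|n_I|$ with $h^\sigma(X;S)\ne0$ for large $S$. By Lemma 3.2(2), $h^\sigma(W;S)\ne0$ for large $S$, so $\sigma\le\operatorname{reg}W$. ∎

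## 4. Proof of Theorem A

**(2)⇒(1).** Condition (R1) is assumed. Put $U=V_{\ge r}$. Since $U$ is generated in degree $r$ and $\Sigma^rV=\Sigma^rU$, condition (R3) holds.

For $I\ne\emptyset$ and $t\in Q_i(r)$ we have $|t_I|\le|r_I|+|I|-1+i$. By (2.4), the $I$-slices of $U$ have regularity $\le|r_I|+|I|-1$. So if $H^p_B(U)_n\ne0$, Proposition 3.3 gives an $I$ with
$$p\le|r_I|-|n_I|\le|(r-n)^+|.$$
The module $V/U$ is torsion, so $H^p_B(U)\to H^p_B(V)$ is surjective for $p\ge1$. This proves (R2).

**(1)⇒(2), and linearity.** By (R3), we may enlarge $L$ so that all terms of $F$ are generated in degrees $\le r$. Let $u\ge r$. Let $S$ have degree $u+a$ with $a\in\mathbb N^m$, and put $J=\{j:a_j>0\}$. Suppose that
$$h^p(V_{\ge u};S)\ne0\quad\text{with } p>|u|.$$

By (R1) and (R2), the cohomology of $Y_{\ge u}$ is concentrated in cohomological degree $0$ and in degree $u$. Hence $h^p(Y_{\ge u};S)=0$ by (2.1). Truncating (3.1) gives $h^p(F_{\ge u};S)\ne0$.

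For $J'\subseteq J$, let $F_{J'}$ be the subquotient of $F$ consisting of the degrees $t$ with
$$t_j<u_j\ \ (j\in J'),\qquad t_j\ge u_j\ \ (j\notin J').$$
Thus $F_\emptyset=F_{\ge u}$. For $j\in J\setminus J'$ there is an exact sequence
$$0\to F_{J'}\to G\to F_{J'\cup j}\to0,$$
where $G$ is obtained by dropping the condition on $t_j$. The $j$-slices of the terms of $G$ are semi-induced and generated in degrees $\le r_j<|S_j|$. So $C(G;S)$ is exact by Lemma 2.1. Applying this once for each $j\in J$ gives
$$h^{p-|J|}(F_J;S)\cong h^p(F_{\ge u};S)\neq0.$$

By (2.1), there are $q\ge0$ and $b\in\mathbb N^m$, with support exactly $J$, such that
$$H^q(F)_{u-b}\ne0,\qquad p=|u|+q-(|b|-|J|).$$
Since $p>|u|$ and $|b|\ge|J|$, we have $q\ge1$. Lemma 3.2(3) and (R2) now give
$$q+1\le|(r-u+b)^+|.\tag{4.1}$$

If $u\ge r+\mathbf 1$, the right side of (4.1) is at most $|b|-|J|$, which contradicts $p>|u|$. So $\operatorname{reg}V_{\ge u}\le|u|$. The Koszul complexes of $V_{\ge u}$ start in degree $|u|$, so $V_{\ge u}$ is linear.

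If $u=r$, then (4.1) gives $p\le|r|+|J|-1$. When $a\ne0$, this inequality also holds trivially for $p\le|r|$. By (2.2), if $H_i(V_{\ge r})_{r+a}\ne0$ and $a\ne0$, then
$$|(a-\mathbf 1)^+|=|a|-|J|\le i-1.$$
So $H_i(V_{\ge r})$ is supported in $Q_i(r)$, and Lemma 2.2 supplies the resolution. ∎

**Proof of Corollary A′.** Put $U=V_{\ge r_0}$. By Theorem A, the map $F_0=M(V_{r_0})\to U$ is surjective, and $r_0\in\operatorname{Reg}(U)$. Let $K$ be its kernel. We show that $r_1\in\operatorname{Reg}(K)$.

The module $K$ is torsion-free, so (R1) holds. For large $n$, the module $\Sigma^nU$ is acyclic, so $H_0(\Sigma^nK)$ embeds in $H_0(\Sigma^nF_0)$. This gives (R3).

For (R2), suppose $H^{p+1}_B(K)_n\cong H^p_B(U)_n$ is nonzero. If $p=0$, then $n=r_0$ and $|(r_1-n)^+|\ge1$. If $p\ge1$, then
$$1\le p\le|(r_0-n)^+|<|(r_1-n)^+|.$$
So (R2) holds. Repeat the construction with $K$ and $r_1$, and continue. The homology modules are $V/V_{\ge r_0}$, $K/K_{\ge r_1}$, and so on. ∎

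**Example.** The truncation $V_{\ge r}$ itself need not be linear. Let $m=2$, and let $V$ be the kernel of the sum map $M(e_1)\oplus M(e_2)\to M(0)$. Its only local cohomology is $H^2_B(V)=k$, in degree $0$. Also $\Sigma_1V\cong M(e_1)\oplus M(e_2)$. So $\mathbf 1\in\operatorname{Reg}(V)$. In degree $(2,2)$, the Koszul complex of $V_{\ge\mathbf 1}$ has ranks $4,8,3$. Over a field this forces $H_1(V_{\ge\mathbf 1})_{(2,2)}\ne0$.

## 5. The upper bound over any ring

For a finite set $S$, let $E^p_S(V)$ be the $p$-th cohomology of the Koszul complex of $V$ at $S$, taken in the first variable only. It is an FI$^{m-1}$-module. The double complex spectral sequence, which is also used in [GT], gives
$$\operatorname{reg}V\le\sup_{p,S}\big(p+\operatorname{reg}E^p_S(V)\big).\tag{5.1}$$
The main point is that passing from $V$ to $E^p_S(V)$ does not worsen the parameters of $\mathcal A(d,N)$.

**Lemma 5.1.** *Suppose that, for every $j$, all $j$-slices of $V$ lie in $\mathcal A(d,N)$. Then the same is true of every $E^p_S(V)$. If the $1$-slices of $V$ have regularity $\le c$, then*
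$$\operatorname{reg}V\le c+(m-1)N.$$
*In particular, $\operatorname{reg}V\le mN$.*

*Proof.* A $j$-slice of $E^p_S(V)$ is the cohomology of a complex whose terms are finite sums of $j$-slices of $V$. It lies in $\mathcal A(d,N)$ by (A2).

For the bounds, induct on $m$. By (A3) we may always take $c=N$, and the case $m=1$ is immediate. For $m>1$, we have $E^p_S(V)=0$ for $p>c$, and $\operatorname{reg}E^p_S(V)\le(m-1)N$ by induction. Apply (5.1). ∎

With (A1), this already gives $\operatorname{reg}V\le m(d+s)-1$. The sharp bound needs the following lemma. Its proof refines the induction on the derivative used for FI-modules in [CE, G].

**Lemma 5.2.** *Let $m\geq 2$, let $V$ have type $(d,s)$, and put $N=d+s$. Then $E^{N-1}_S(V)$ is generated in degree $0$ for every $S$.*

*Proof.* Let $K$ and $\Delta V$ be the kernel and cokernel of $V\to\Sigma_1V$. The functor $\Delta$ is right exact, and $\Delta M(n)=M(n-e_1)^{\oplus n_1}$. So $\Delta V=0$ if $d=0$, and $\Delta V$ has type $(d-1,s-1)$ if $d\ge1$. In both cases $E_S^{N-2}(\Delta V)=0$, using (A1) when $d\geq1$.

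The first-variable Koszul complex of $V$ at $S*$ is that of the two-term complex $V\to\Sigma_1V$ at $S$. This gives Church's long exact sequence (compare [GT]), part of which reads
$$E^{N-3}_S(\Delta V)\to E^{N-1}_S(K)\to E^{N-1}_{S*}(V)\to E^{N-2}_S(\Delta V)=0.\tag{5.2}$$

Non-invertible maps in the first variable act as zero on $K$. Hence $E^{N-1}_S(K)$ is a sum of $\binom{|S|}{N-1}$ copies of $K'=K([N-1],-)$. We show that $K'$ is generated in degree $0$. For this, take $|S|=N-1$ in (5.2) and induct on $d$.

Suppose $d=0$. Then $K'\cong E^{s-1}_{[s]}(V)$. Take a free presentation $P_1\to P_0\to V$ in total degrees $\le s$ and $0$, and let $R$ be the image of $P_1$. Since $E^*_{[s]}(P_0)=0$, we get $K'\cong E^s_{[s]}(R)$. This is a quotient of $E^s_{[s]}(P_1)$. Only summands $M(n)$ with $n_1=s$ contribute to the latter, and $|n|\le s$ forces $n=se_1$. Their contributions are generated in degree $0$.

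Suppose $d\ge1$. The values of $E^{N-1}_{S*}(V)$ are the groups $H_1(W)_N$ for $1$-slices $W$. They vanish because $N>s$. So $K'$ is a quotient of $E^{N-3}_S(\Delta V)$, which is generated in degree $0$ by induction.

Now (5.2) proves the lemma for all nonempty sets. Finally, $E^{N-1}_\emptyset(V)$ vanishes unless $N=1$. In that case $d=0$, and it equals $V(\emptyset,-)$, which is generated in degree $0$. ∎

**Proof of the bound in Theorem B(1).** Put $N=d+s$. By (A1), all one-variable slices of $V$ lie in $\mathcal A(d,N)$, and $E^p_S(V)=0$ for $p\ge N$. For $p\le N-2$, Lemma 5.1 gives
$$p+\operatorname{reg}E^p_S(V)\le N-2+(m-1)N=mN-2.$$

It remains to treat $p=N-1$. Let $W$ be a one-variable slice of $E^{N-1}_S(V)$. By Lemmas 5.1 and 5.2, it lies in $\mathcal A(d,N)$ and is generated in degree $0$. So $W=M(W_0)/R$, where $R_0\subseteq R_1\subseteq\cdots\subseteq W_0$. Since $\Sigma^NW$ is torsion-free, $R_n=R_N$ for $n\ge N$. Thus $W$ has type $(0,N)$, and $\operatorname{reg}W\le N-1$ by (A1).

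Lemma 5.1, in $m-1$ variables, now gives
$$N-1+\operatorname{reg}E^{N-1}_S(V)\le(N-1)+(N-1)+(m-2)N=mN-2.$$
Conclude by (5.1). ∎

## 6. The upper bound in characteristic zero

By (2.2) we may take $k=\mathbb Q$. We reduce to graded modules over $\mathbb Q[x_1,\dots,x_m]$. The weight filtration and the modules $L_\nu$ below come from the one-variable theory of [CEF, SS]. We prove the properties we need.

Write a partition as $(a,\nu)$, where $a$ is its first row and $\nu$ is its *tail*. Call $|\nu|$ its *weight*. The irreducible representations $S^\mu$ of $\mathfrak S_n$, for $n\in\mathbb N^m$, are indexed by tuples of partitions. Such a tuple has a tuple of tails $\nu=(\nu^1,\dots,\nu^m)$, and weight $|\nu|=\sum|\nu^j|$.

By the branching rule, morphisms send the $\mu$-isotypic part of a module into isotypic parts indexed by tuples containing $\mu$. So the constituents of weight $\ge w$ form a submodule $V^{\ge w}$, and
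$$V^{\ge w}/V^{\ge w+1}=\bigoplus_{|\nu|=w}V^\nu$$
as modules, where all constituents of $V^\nu$ have tail $\nu$. Each functor $V\mapsto V^\nu$ is exact.

**Step 1: induced modules in one variable.** By Pieri's rule, $M(S^\lambda)^\nu$ is zero unless $\lambda/\nu$ is a horizontal strip. In that case it consists of one copy of $S^{(a,\nu)}$ for each $a\ge\lambda_1$. We claim that its transition maps are injective.

Put $w=|\nu|$, and let $\Phi_a(W)$ be the $\mathfrak S_a$-coinvariants of $W([a]\sqcup[w])$. An $\mathfrak S_a$-orbit of injections into $[a]\sqcup[w]$ is determined by the part landing in $[w]$. So $\Phi_a\to\Phi_{a+1}$ is injective on free modules. By exactness it is injective on their submodules, including $M(S^\lambda)^{\ge w}$.

An irreducible representation of $\mathfrak S_{a+w}$ has nonzero $\mathfrak S_a$-coinvariants exactly when its weight is $\le w$. Therefore
$$\Phi_a\big(M(S^\lambda)^{\ge w}\big)=\bigoplus_{|\nu'|=w}\Phi_a\big(M(S^\lambda)^{\nu'}\big),$$
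compatibly with increasing $a$. So the transition maps between consecutive nonzero terms of $M(S^\lambda)^\nu$ are nonzero. They are injective by irreducibility.

Put $L_\nu=M(S^\nu)^\nu$. For a tuple $\nu$, put $L_\nu=L_{\nu^1}\boxtimes\cdots\boxtimes L_{\nu^m}$. This module contains each irreducible with tail $\nu$ exactly once, and its transition maps are injective.

**Step 2: modules with one tail.** Fix $\nu$, and write $L=L_\nu$ and $\alpha=(\nu^1_1,\dots,\nu^m_1)$. Let $X$ be a $\mathbb Z^m$-graded $\mathbb Q[x_1,\dots,x_m]$-module supported in degrees $\ge\alpha$. It determines an FI$^m$-module with components
$$X_a\otimes L_n,\qquad n_j=a_j+|\nu^j|,$$
where a morphism acts on $X$ by the monomial of the appropriate degree. This construction is an exact equivalence onto the modules all of whose constituents have tail $\nu$.

To see this, let $W$ be such a module and put $X_a=\operatorname{Hom}_{\mathfrak S_n}(L_n,W_n)$. By the branching rule and Step 1, the standard transition map $\iota$ spans the one-dimensional space $\operatorname{Hom}_{\mathfrak S_n}(L_n,L_{n+e_j})$. Also, $W_{n+e_j}$ is a sum of copies of $L_{n+e_j}$. So for $f\in X_a$ there is a unique $x_jf\in X_{a+e_j}$ with $(x_jf)\iota=\iota f$. The maps $x_ix_jf$ and $x_jx_if$ agree on the nonzero image of $L_n$, so they are equal. Evaluation $X_a\otimes L_n\to W_n$ is then an isomorphism of FI$^m$-modules, and $W\mapsto X$ is the inverse functor.

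Let $L^a_\nu$ correspond to the free module with one generator in degree $a\ge\alpha$. It is the external product of the truncations $(L_{\nu^j})_{\ge a_j+|\nu^j|}$. By Step 1,
$$M(S^\lambda)^\nu\ne0\ \Longrightarrow\ \nu^j\subseteq\lambda^j\text{ for all }j,\ \text{ and }\ M(S^\lambda)^\nu\cong L_\nu^{(\lambda^1_1,\dots,\lambda^m_1)}.\tag{6.1}$$

**Step 3: $\operatorname{reg}L^a_\nu\le|a|+|\nu|$.** By the Künneth formula for Koszul complexes, assume $m=1$. Induct on $|\nu|$.

The module $L_\nu$ is a submodule of $M(S^\nu)$, which has regularity $|\nu|$. By (6.1), the quotient is filtered by modules $L^{\nu_1}_{\nu'}$ with $|\nu'|<|\nu|$. So (2.3) gives $\operatorname{reg}L_\nu\le\nu_1+|\nu|$. The quotient $L_\nu/L_\nu^a$ vanishes in degrees $\ge a+|\nu|$. Since $a\ge\nu_1$, a second application of (2.3) gives the claim.

**Step 4: the bound.** Let $V$ have type $(d,s)$. Its weights are at most $d$. By (2.3) it suffices to bound $\operatorname{reg}V^\nu$ for $w=|\nu|\le d$. Let $X$ be the graded module corresponding to $V^\nu$.

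Apply $(-)^\nu$ to a free presentation of $V$, after splitting the free modules into modules $M(S^\lambda)$. By (6.1), we obtain a free presentation of $X$ with generators in total degrees $\le d$ and relations in total degrees $\le s$. Every degree $a$ occurring in it satisfies
$$a_j=\lambda^j_1\le s-\sum_{j'\ne j}|\lambda^{j'}|\le s-\sum_{j'\ne j}|\nu^{j'}|=:b_j.$$

Hence $x_j:X_a\to X_{a+e_j}$ is bijective whenever $a_j\ge b_j$. The Koszul complex on $x_1,\dots,x_m$ then shows that $\operatorname{Tor}_i(X,\mathbb Q)_a=0$ unless $a\le b$. Note that $|b|=ms-(m-1)w$.

The minimal free resolution of $X$ has finite length and is supported in degrees $\ge\alpha$. It gives a resolution of $V^\nu$ by sums of modules $L_\nu^a$. These have $|a|\le d$ in position $0$, $|a|\le s$ in position $1$, and $|a|\le|b|$ afterwards. By Step 3 and (2.3),
$$\operatorname{reg}V^\nu\le\max\{\,w+d,\ \ w+s-1,\ \ ms-(m-2)w-2\,\}.$$
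Since $w\le d\le s-1$ and $m\ge2$, this is at most $ms-2$. ∎

## 7. Sharpness in Theorem B

Let $k$ be a field.

**Lemma 7.1.** *Let $U$ be an FI-module of type $(d,s)$, and let $N\ge1$. Suppose that some $c\in U_0$ has nonzero image in $U_{N-1}$ and zero image in $U_N$. Then for every $m\ge2$ there is an FI$^m$-module $V$ of type $(d,s)$ with $t_2(V)\ge mN$. In particular, $\operatorname{reg}V\ge mN-2$.*

*Proof.* Put $P(S)=\bigoplus_jU(S_j)$. Let $V$ be the quotient of $P$ by the submodule generated by $(c,\dots,c)\in P_0$. Then $V$ has type $(d,s)$. The element $(c,\dots,c)$ vanishes in degree $n$ exactly when $n\ge N\mathbf 1$. So there is an exact sequence
$$0\to M(0)_{\ge N\mathbf 1}\to M(0)\to P\to V\to0.$$
As $m\ge2$, each summand of $P$ is constant in some variable. So the Koszul complexes of $P$ and $M(0)$ are exact in degree $N\mathbf 1$. Therefore
$$H_2(V)_{N\mathbf 1}\cong H_0\big(M(0)_{\ge N\mathbf 1}\big)_{N\mathbf 1}=k.\qquad∎$$

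Taking $U=M(0)/M(0)_{\ge s}$ and $N=s$ proves sharpness in Theorem B(2).

Now let $k$ have characteristic $\ell$, and let $q>d$ be a power of $\ell$ dividing $s$. Let $U(S)$ be spanned by symbols $e_T$, for $T\subseteq S$ with $|T|\le d$, modulo the relations
$$\sum_{T\subseteq R,\ |T|\le d}e_T=0\qquad(R\subseteq S,\ |R|=s).$$
This FI-module has type $(d,s)$. We check the hypothesis of Lemma 7.1 for $c=e_\emptyset$ and $N=d+s$.

*The element $c$ survives in degree $N-1$.* Send $e_T$ to $(-1)^{|T|}$ if $T\subseteq[d]$, and to $0$ otherwise. Every $s$-subset of $[d+s-1]$ meets $[d]$, so all relations go to zero. The element $c$ goes to $1$.

*The element $c$ dies in degree $N$.* We use a counting argument related to Hegedűs's lemma [H]. Add up all the relations on a set of size $s+q-1$. The coefficient of $e_T$ is
$$\binom{s+q-1-|T|}{q-1}.$$
By Lucas's theorem, this is $1$ in $k$ if $T=\emptyset$, and $0$ if $1\le|T|\le d<q$. So $c$ is torsion. By (A1), $\Sigma^NU$ is semi-induced and hence torsion-free. So $c$ vanishes in $U_N$.

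Lemma 7.1 now gives a module of regularity $m(d+s)-2$. This completes the proof of Theorem B. ∎

## 8. Proof of Theorem C

Suppose that $V$ is generated in degrees $\le r$ and that
$$H^p_B(V)_n\ne0\ \Longrightarrow\ p<|(r-n)^+|.\tag{8.1}$$
Then $r\in\operatorname{Reg}(V)$. Also $r\in\operatorname{CMreg}(V)$, because $n\ge r-a+e_j$ with $a\in\mathbb N^m$ implies $|(r-n)^+|\le|a|$. In parts (1) and (2) the condition on generators is clear, so we check (8.1).

(1) By (2.4), every slice has regularity $\le\operatorname{reg}V$. If $H^p_B(V)_n\ne0$, Proposition 3.3 gives a $j$ with $p+n_j\le\operatorname{reg}V$. This proves (8.1) for $r=(\operatorname{reg}V+1)\mathbf 1$.

(2) Put $N=d+s$. The $I$-slices have type $(d,s)$, so their regularity is less than $|I|N$ by (A1) and Theorem B. If $H^p_B(V)_n\ne0$, Proposition 3.3 gives an $I$ with
$$p<\sum_{j\in I}(N-n_j)\le|(N\mathbf 1-n)^+|.$$
This proves (8.1) for $r=N\mathbf 1$.

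Each one-variable slice of $V_{\ge N\mathbf 1}$ is zero or has the form $W_{\ge N}$ with $W\in\mathcal A(d,N)$. The module $W/W_{\ge N}$ lies in $\mathcal A(d,N)$, so $W_{\ge N}$ does too, by (A2). Lemma 5.1 gives $\operatorname{reg}V_{\ge N\mathbf 1}\le mN$. Hence this truncation is linear.

(3) Over $\mathbb Q$, let $U(S)$ be spanned by the $d$-subsets of $S$. For each $s$-subset $R\subseteq S$, impose the relation that the $d$-subsets of $R$ sum to zero. Then $U$ has type $(d,s)$. We have $U_{N-1}\ne0$, because $\binom{N-1}{s}<\binom{N-1}{d}$. We have $U_N=0$, because the inclusion matrix of $d$-subsets against $s$-subsets of a $(d+s)$-set is nonsingular over $\mathbb Q$ [Go].

So $V(S)=\bigoplus_jU(S_j)$ is a torsion module of type $(d,s)$ that is nonzero whenever some $|S_j|=N-1$. Suppose $r_j<N$ for some $j$. Since $m\ge2$, there is a degree $n>r$ with $n_j=N-1$, and then $H^0_B(V)_n\ne0$. Hence $r$ lies in neither $\operatorname{CMreg}(V)$ nor $\operatorname{Reg}(V)$. ∎

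## References

* **[B]** C. Bahran, *Regularity and stable ranges of FI-modules*, arXiv:2203.06698.
* **[BCS]** J. Bruce, L. Cranton Heller, M. Sayrafi, *Characterizing multigraded regularity and virtual resolutions on products of projective spaces*, arXiv:2110.10705.
* **[CH]** M. Chardin, R. Holanda, *Multigraded Tor and local cohomology*, arXiv:2211.14357.
* **[CE]** T. Church, J. Ellenberg, *Homology of FI-modules*, Geom. Topol. 21 (2017), 2373–2418.
* **[CEF]** T. Church, J. Ellenberg, B. Farb, *FI-modules and stability for representations of symmetric groups*, Duke Math. J. 164 (2015), 1833–1910.
* **[CMNR]** T. Church, J. Miller, R. Nagpal, J. Reinhold, *Linear and quadratic ranges in representation stability*, Adv. Math. 333 (2018); arXiv:1706.03845.
* **[G]** W. L. Gan, *A long exact sequence for homology of FI-modules*, New York J. Math. 22 (2016), 1487–1502.
* **[GL]** W. L. Gan, L. Li, *Castelnuovo–Mumford regularity of representations of certain product categories*, J. Algebra 555 (2020), 246–264.
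* **[GT]** W. L. Gan, K. Ta, *Bounding regularity of FI$^m$-modules*, J. Algebra 685 (2026), 86–111; arXiv:2407.20428.
* **[Go]** D. H. Gottlieb, *A certain class of incidence matrices*, Proc. Amer. Math. Soc. 17 (1966), 1233–1237.
* **[H]** G. Hegedűs, *Balancing sets of vectors*, Studia Sci. Math. Hungar. 47 (2010).
* **[LR]** L. Li, E. Ramos, *Local cohomology and the multi-graded regularity of FI$^m$-modules*, arXiv:1711.07964; J. Commut. Algebra (2021).
* **[LY]** L. Li, N. Yu, *FI$^m$-modules over Noetherian rings*, J. Pure Appl. Algebra 223 (2019), 3436–3460.
* **[MS]** D. Maclagan, G. G. Smith, *Multigraded Castelnuovo–Mumford regularity*, arXiv:math/0305214.
* **[NSS]** R. Nagpal, S. Sam, A. Snowden, *Regularity of FI-modules and local cohomology*, Proc. Amer. Math. Soc. 146 (2018), 4117–4126.
* **[SS]** S. Sam, A. Snowden, *GL-equivariant modules over polynomial rings in infinitely many variables*, Trans. Amer. Math. Soc. 368 (2016), 1097–1158.
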